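\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\NOR}{NOR}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}

\title{A Complexity Dichotomy for Congestion Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which strategy sets make it possible to compute pure Nash equilibria of congestion games efficiently. Fix any family of $0/1$ polytopes, and let each player choose a vertex of one of them, placed arbitrarily on the resources.

If all the polytopes are delta-matroid polytopes, an equilibrium can be found in polynomial time. For every other family the problem is PLS-complete, even with linear delays. For nonnegative delays the same dichotomy holds with matroids in place of delta-matroids. In particular, the problem is hard when each player only chooses between a single resource and a pair of resources.

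For symmetric games, total unimodularity is known to give a polynomial-time algorithm, which covers matchings in bipartite graphs. We prove that in general graphs it is PLS-complete to find an equilibrium of a symmetric matching game, already with two players. Hence, among classes of constraint matrices specified by the numbers of $+1$ and $-1$ entries per column, or per row, those that are not totally unimodular are all hard.
\end{abstract}

\section{Introduction}

An equilibrium is a credible prediction only if it can be found, and much of Algorithmic Game Theory is devoted to telling apart the games where this is possible from those where it is not. For pure Nash equilibria the standard testing ground is the class of \emph{congestion games}. Here every player picks a set of resources from a given family, and pays for each of them a delay that grows with the number of its users. Rosenthal \cite{Ros73} showed that the pure equilibria of these games are the local minima of a potential function. They therefore always exist, and computing one is a problem in the class PLS of Johnson, Papadimitriou and Yannakakis \cite{JPY88}.

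Fabrikant et al.~\cite{FPT04} proved that this problem is PLS-complete, also for asymmetric network games, and that it is polynomial for symmetric network games. Hardness is known to persist when a deviation changes at most ten resources \cite{GGM24}, as a consequence of the hardness of local Max-Cut on graphs of degree five \cite{ET11}.

Ackermann, R\"oglin and V\"ocking \cite{ARV08} asked how the structure of the individual strategy sets affects the game. They proved that best responses converge in polynomially many steps if each player chooses a basis of a matroid. Conversely, from any other inclusion-free set system they built games with an exponentially long best-response sequence. This characterizes fast convergence, but it leaves the complexity of the problem open. Indeed, symmetric network games have exponentially long sequences too, and yet they are easy.

\paragraph{Polyhedral approach.}
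Del Pia, Ferris and Michini \cite{DFM17} proposed to look at the convex hull of each strategy set, and to ask which properties of these polytopes govern the complexity of finding an equilibrium. They gave a polynomial-time algorithm for symmetric games defined by a totally unimodular (TU) system, such as matching games on bipartite graphs, and they proved PLS-completeness for several asymmetric TU games. Kleer and Sch\"afer \cite{KS21} extended the algorithm to games whose aggregated polytope is box-totally dual integral and has the integer decomposition property. These works give sufficient conditions and hard examples. To our knowledge, no condition was known to be necessary, and the symmetric case was unresolved even for matchings in general graphs.

\paragraph{Our results.}
We answer the question completely for asymmetric games. As in \cite{ARV08}, we fix a family $\Gamma$ of strategy sets, and each player places one of them on resources of her own choosing in the instance. Call an edge of a $0/1$ polytope \emph{long} if its endpoints differ in at least three coordinates. If no polytope of $\Gamma$ has a long edge, that is, if $\Gamma$ consists of delta-matroids, then a pure Nash equilibrium can be found in polynomial time. \emph{A single long edge in a single polytope makes the problem PLS-complete}, even with linear delays (Theorem~\ref{t:main}). This is in the model of \cite{DFM17}, where delays may have either sign. For nonnegative delays the dividing line is given by matroids (Theorem~\ref{t:nonneg}). Thus, unless all of PLS is solvable in polynomial time, no algorithm can handle any family beyond the one identified in \cite{ARV08}. The same line separates easy from NP-hard for socially optimal states (Theorem~\ref{t:social}).

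For symmetric games we show that the algorithm of \cite{DFM17} cannot be extended from bipartite to general graphs. Finding an equilibrium is PLS-complete for two players who both choose a perfect matching, a matching, or an edge cover of the same graph (Theorem~\ref{t:matching}). This gives a second dichotomy, whose dividing line is total unimodularity (Corollary~\ref{c:TU}).

Both hardness proofs start from one construction, given in Section~\ref{s:system}. It uses two established ideas: evaluating a circuit by geometrically decreasing weights \cite{Kre89,SY91}, and letting a light circuit steer heavy variables that are otherwise indifferent \cite{MT10,ET11}. Its reversible gates resemble the constraint logic of Hearn and Demaine \cite{HD05}. The difficulty in the asymmetric case is that a variable with three heavy resources has none left through which it could be steered. We overcome this with a seven-variable switch in which a defect circulates. The difficulty in the symmetric case is that a player may leave one alternating cycle of the construction for another. We prevent this with a fragment of the Petersen graph; a different fragment underlies Holyer's reduction for edge coloring \cite{Hol81}.

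\section{Preliminaries}

\paragraph{Congestion games.}
There are $N$ players and $n$ resources. Player $i$ has a strategy set $X^i\subseteq\{0,1\}^n$, and resource $j$ has a nondecreasing delay function $d_j:\{1,\dots,N\}\to\Z$. In a state $x=(x^1,\dots,x^N)$ the load of $j$ is $t_j=\sum_i x^i_j$, and player $i$ pays $\sum_j x^i_jd_j(t_j)$. A state is a \emph{pure Nash equilibrium} if no player can lower her cost on her own. When one player moves, her cost and the potential $\sum_j\sum_{t=1}^{t_j}d_j(t)$ change by the same amount \cite{Ros73}. The game is \emph{symmetric} if all $X^i$ are equal. A delay is \emph{linear} if it has the form $\alpha t+\beta$ with $\alpha\ge0$.

\paragraph{Types.}
A \emph{type} is a nonempty set $X\subseteq\{0,1\}^m$. A player \emph{has type $X$} if her strategy set is obtained from $X$ by assigning the $m$ coordinates to distinct resources. For a family $\Gamma$ of types, a \emph{$\Gamma$-game} is a congestion game where every player has a type in $\Gamma$. We assume that the strategy sets of a $\Gamma$-game are given so that linear functions can be minimized over them in polynomial time, for instance by lists or by TU systems. Finding an equilibrium is then in PLS.

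We call $X$ a \emph{delta-matroid} if $\conv(X)$ has no long edge. This is equivalent to the usual definition by symmetric exchange \cite{Bou87,BGW03}. We also use the theorem of Gelfand et al.~\cite{GGMS87} that $X$ is the set of bases of a matroid if and only if every edge of $\conv(X)$ is parallel to a difference of two unit vectors.

\paragraph{Quadratic systems.}
A \emph{system} consists of binary variables $x_v$, a family of sets $r$ of variables, again called resources, and an \emph{energy}
\begin{equation}\label{e:energy}
E(x)=\sum_r\alpha_rz_r^2+\sum_v\ell_vx_v,\qquad z_r=\sum_{v\in r}x_v,
\end{equation}
with rational coefficients and $\alpha_r\ge0$. A \emph{literal} is $x_v$ (positive) or $1-x_v$ (negative). Up to linear and constant terms, a product $\gamma x_ux_v$ with $\gamma\ge0$ is a resource. So is a convex quadratic function of a sum of literals of the same sign.

The \emph{marginal} of a variable or literal is the change in $E$ when it goes from $0$ to $1$, all other variables being fixed. In a \emph{local minimum}, every variable with positive marginal is $0$ and every variable with negative marginal is $1$.

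\section{Delta-matroid and matroid congestion games}

We begin with the tractable side. The proof is a signed version of the ranking argument of Ieong et al.~\cite{IMNSS05} and Ackermann et al.~\cite{ARV08}. Part (ii) is due to \cite{ARV08}.

\begin{proposition}\label{p:easy}
A pure Nash equilibrium of a $\Gamma$-game can be found in polynomial time if (i) every type in $\Gamma$ is a delta-matroid, or (ii) the delays are nonnegative and the minimal members of every type in $\Gamma$ are the bases of a matroid.
\end{proposition}

\begin{proof}
(i) Sort the distinct nonzero numbers $|d_j(t)|$ increasingly. Replace each nonzero delay by the rank of its absolute value, keeping its sign. This preserves the sign of every expression $\pm d_j(t)$ or $\pm d_j(t)\pm d_k(t')$. The new potential is an integer of absolute value at most $(nN)^2$, so best responses reach an equilibrium $x$ of the new game within $2(nN)^2$ steps.

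Suppose that player $i$ can improve on $x$ in the original game. Her cost is linear in her own strategy, so she can improve by moving along an edge of $\conv(X^i)$. This edge is not long, hence the change in her cost is one of the expressions above. The move is then improving in the new game too, a contradiction.

(ii) Restrict each player to her minimal strategies. These have equal cardinality, so we can optimize over them by adding a large constant to all weights. By (i) we find an equilibrium of the restricted game. It is an equilibrium of the original game, because additional resources never lower a cost.
\end{proof}

Part (i) covers games that are not matroid games. For example, the resources may be the vertices of a graph, and the strategies the vertex sets of its matchings.

\section{A hard quadratic system}\label{s:system}

We reduce from the following problem, where strings are ordered lexicographically. We are given circuits for a set $V\subseteq\{0,1\}^L$ containing $0^L$ and for a map $S:\{0,1\}^L\to\{0,1\}^L$. A \emph{solution} is a string $\xi\in V$ such that $S(\xi)\notin V$ or $S(\xi)\le\xi$. This problem is PLS-hard. Indeed, given a PLS maximization instance, let $V$ consist of $0^L$ and the strings $(1,\mathrm{value}(\sigma),\sigma)$ with $\sigma$ feasible. Let $S$ map $0^L$ to the string of the initial solution, and any other string to that of a better neighbor, or to itself if there is none.

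Our system has $L$ levels. Level $k$ stores a string, and raises a flag $h_k$ when it has verified that the string lies in $V$ and begins with $h_1\cdots h_{k-1}1$. A light control circuit applies $S$ to the last verified string and offers the result to all levels. Throughout this section, values of variables refer to a fixed local minimum of the complete system.

\paragraph{Ports and wires.}
A level is built from modules and uses weights $W\gg w\gg\delta$. Some literals of a module are its \emph{ports}, and a port with value $1$ is \emph{claimed}. Each port is attached to at most one term outside its module. The \emph{force} on the port is the increase of that term when the port goes from $0$ to $1$. All forces will lie in $[0,2w]$. A port is \emph{free} if its force is zero, and in particular if it is unattached.

A \emph{wire} joins two ports $u,u'$ of the same sign. It has a new variable, with a literal $\kappa$ of the opposite sign, and it contributes the three-variable resource
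\[
w\big(z(z-1)+\kappa\big),\qquad z=u+u'-\kappa .
\]
Raising $\kappa$ changes this term by $w(3-2u-2u')$. The only other term containing $\kappa$ will be smaller than $w$, so $\kappa=uu'$. The force on $u$ is $2w(u'-\kappa)\in\{0,2w\}$. Thus \emph{$\kappa=1$ exactly when both ends are claimed, and each end is free whenever the other is unclaimed}.

\paragraph{Switches and gates.}
A \emph{switch} is a module with ports $a,b,o$ and a \emph{status} literal $s$, whose terms depend on a \emph{target} bit $\tau$. One further outside term may change the marginal of $s$ by at most $\delta/2$. We require:
\begin{enumerate}[label=(S\arabic*),noitemsep]
\item $b=s$, $o=1-s$ and $a\ge s$.
\item If $\tau=0$, then $a=s$. If moreover $o$ is free, then $s=0$.
\item If $\tau=1$ and $a,b$ are free, then $s=1$.
\end{enumerate}
The \emph{simple switch} has a single variable, ports $a=b=s$ and $o=1-s$, and the term $\delta(1-2\tau)s$. It satisfies (S1)--(S3) because forces are nonnegative. Section~\ref{s:asym} uses a different switch. In both, $b$ and $o$ have opposite signs.

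A \emph{gate} for a monotone Boolean function has input ports, output ports and an \emph{enable} bit $e$. A set of inputs \emph{suffices} if the function is true whenever these inputs are true. We require:
\begin{enumerate}[label=(G\arabic*),noitemsep]
\item If some output is unclaimed, then the claimed inputs suffice.
\item If $e=0$ and all outputs are free, then no input is claimed.
\item If $e=1$ and the free inputs suffice, then no output is claimed.
\end{enumerate}
By (S1)--(S3), a switch with $\tau=e$, inputs $a,b$ and output $o$ is an AND gate. If $a$ is left unattached, it is an identity gate. A switch with $\tau=1-e$, input $o$ and outputs $a,b$ is an identity gate with two outputs, which we call a COPY gate.

The OR gate has three variables, serving as inputs $a,b$ and output $o$, and the terms
\[
W(t-1)(t-2)+\delta(1-2e)(a+b-o),\qquad t=a+b+o .
\]
The first term dominates, so $t\in\{1,2\}$, and (G1) follows. Let $e=0$ and let $o$ be free. If $t=2$, dropping a claimed input lowers the energy. If $t=1$ and $o=0$, claiming $o$ does. This gives (G2). Let $e=1$, let some input be free, and suppose $o=1$. If $t=2$, dropping $o$ lowers the energy. If $t=1$, claiming the free input does. This gives (G3).

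\paragraph{Levels.}
Level $k\in\{1,\dots,L\}$ has $L$ switches, called \emph{registers}, whose statuses form a string $\xi^k$. It also has a circuit of AND, OR and COPY gates for the predicate
\begin{equation}\label{e:pred}
\xi^k\in V\quad\text{and}\quad\xi^k\text{ begins with }h_1\cdots h_{k-1}1 .
\end{equation}
Negations are pushed to the arguments, which are $\xi^k_i,\neg\xi^k_i$ and, for $j<k$, $h_j,\neg h_j$. Each argument has one \emph{source} port. The sources of $\xi^k_i$ and $\neg\xi^k_i$ are the ports $o$ and $a$ of register $i$, respectively. The other sources are provided below. Every gate input is joined by a wire to a source or to an output of an earlier gate. Let $o_k$ be the output of the last gate, and let $b_{ki}$ be the port $b$ of register $i$.

Complementing all variables of a module reverses the signs of its ports. We may therefore take the $b_{ki}$ positive. By inserting identity gates, whose two ports have opposite signs, we make $o_k$ positive and give both ends of each wire the same sign.

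\paragraph{Control circuit.}
A \emph{cell} is a variable $x_v$ with one or two input variables and the term
\[
\lambda_vx_v\Big(2\sum_{u\text{ input of }v}x_u-1\Big).
\]
If $\lambda_v$ dominates the other terms containing $x_v$, then $x_v$ is the NOR of its inputs. The cell adds $2\lambda_vx_v$ to the marginal of each input. In particular, \emph{a cell with value $0$ has no effect on its inputs}. We use groups of cells to compute the following.
\begin{itemize}[noitemsep]
\item[(A$_k$)] The sources of $h_j$ and $\neg h_j$ in level $k$, for $j<k$. Each is a cell with value $1$ exactly when the argument is false.
\item[(B$_k$)] The disjunction $\kappa_k$ of the literals $\kappa$ of all wires of level $k$, the flag $h_k=\NOR(o_k,\kappa_k)$, and the bits $\rho_{ki}=\NOR(b_{ki},\neg h_k)$. The cells $h_k$ and $\rho_{ki}$ have the ports $o_k$ and $b_{ki}$ directly as inputs.
\item[(C)] The strings $\xi^*$ and $y=S(\xi^*)$. If all flags are $0$, then $\xi^*=0^L$. Otherwise $\xi^*_i=1-\rho_{ki}$ for the last $k$ with $h_k=1$. Register $i$ of every level has target $y_i$.
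\item[(D)] The bits $e_k$, where $e_k=1$ exactly when $\xi^k=y$ and $\kappa_k=0$. Here $\xi^k$ is read from the statuses. Every gate of level $k$ has enable bit $e_k$.
\end{itemize}
Each product of a target or enable bit with a variable of a module uses a cell of its own. This cell holds the bit or its complement, whichever makes the coefficient of the product positive. Signals are duplicated by trees of one-input cells. In this way every cell lies in at most three resources, and each wire variable and each register status is read by a single cell of (B$_k$) and (D), respectively.

We call the resources $\{o_k,h_k\}$ and $\{b_{ki},\rho_{ki}\}$ \emph{readings}. All other resources that come from inputs of cells, or from products with target and enable bits, are \emph{signals}.

It remains to fix the weights. Level $k$ uses $W_k$ and $w_k$, all registers use $\delta_1$, and all gates use $\delta_2$. List the weights in the order
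\[
\text{(A$_1$)},\,W_1,\,w_1,\,\text{(B$_1$)},\ \dots,\ \text{(A$_L$)},\,W_L,\,w_L,\,\text{(B$_L$)},\ \text{(C)},\ \delta_1,\ \text{(D)},\ \delta_2,
\]
where a group stands for the weights $\lambda_v$ of its cells in topological order. Make each weight $100$ times the next. Apart from its own term, a cell occurs in at most two terms, and each changes its marginal by at most ten times a later weight. Hence all cells compute correctly. The bounds assumed above for forces, statuses and wire variables hold as well. The system has polynomial size.

\begin{proposition}\label{p:system}
In every local minimum, $\xi^*$ is a solution.
\end{proposition}

\begin{proof}
We first show that $h_k=1$ implies \eqref{e:pred}. If $h_k=1$, then $o_k$ is unclaimed and no wire of level $k$ is claimed at both ends. By (S1) and (A$_k$), an unclaimed source belongs to a true argument. If a gate has an unclaimed output, its claimed inputs suffice by (G1), and they are wired to unclaimed ports. By induction, every gate with an unclaimed output is true. This applies to the last gate, and gives \eqref{e:pred}.

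Let $h=h_1\cdots h_L$. If $k$ is the last level with $h_k=1$, then $\xi^*=\xi^k$ by (S1). So $\xi^*\in V$ and $\xi^*\ge h$. The same is true if all flags are $0$.

Suppose that $\xi^*$ is not a solution. Then $y\in V$ and $y>h$. Let $k$ be the first position where $y$ and $h$ differ. Then $h_k=0$, and $y$ satisfies \eqref{e:pred} in place of $\xi^k$. As $h_k=0$, all $\rho_{ki}$ are $0$. Therefore $o_k$ and all $b_{ki}$ are free.

Assume $e_k=0$. Going through the gates of level $k$ in reverse topological order, we see that all outputs of each gate are free, and hence by (G2) that its inputs are unclaimed. So $\kappa_k=0$ and all ports of the registers are free. By (S2) and (S3), $\xi^k=y$. But then $e_k=1$, a contradiction.

Hence $e_k=1$, which means that $\xi^k=y$ and $\kappa_k=0$. By (S1), (S2) and (A$_k$), the source of every true argument is unclaimed. By (G3) and induction in topological order, the outputs of all true gates are unclaimed. Thus $o_k=0$, and so $h_k=1$, a contradiction.
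\end{proof}

The proof uses only the stated properties of the modules and the correctness of the control circuit. We may therefore change the implementation of the switches and insert further identity gates. We may also pass a signal through extra cells that leave its value unchanged. Such cells join the group of the cell they feed or, for a target or enable bit, the group that computes the bit. The weights are then assigned by the same rule.

\section{Asymmetric congestion games}\label{s:asym}

\paragraph{Three resources per variable.}
The variable of a simple switch may lie in five resources. We replace it by the \emph{ring switch}. It has seven variables, with literals $g,a,b,c,d,s,u$, ports $a$, $b$, $o=1-u$, status $s$, and the terms
\begin{equation}\label{e:ring}
\begin{split}
&(W+4\delta)(g-a)^2+(W+3\delta)(a-b-d)^2+(W+2\delta)(b-s)^2+(W+\delta)(s-c-u)^2\\
&\qquad+W(g+c+d-1)^2+Wu+5\delta(1-2\tau)(g+u)+5\delta\tau(c+d).
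\end{split}
\end{equation}
The literals $g,1-a,b,c,d,1-s,u$ have the same sign, so the five squares are resources. We call them $R_1,\dots,R_5$, in this order.

The idea is as follows. If $u=0$, the five squared expressions have an odd sum, so one of them is nonzero. This defect drifts from $R_1$ towards $R_5$ and flips $a,b,s$ on its way. The target acts on $g$, which sends the defect back to $R_1$. The variable $d$ is a bypass, needed when $b$ is blocked. Thus $a$ and $b$ follow the target without being connected to it. The next proposition is proved in the Appendix.

\begin{proposition}\label{p:ring}
The ring switch satisfies (S1)--(S3).
\end{proposition}

A system is \emph{tripartite} if its resources have at most three variables each, they can be colored $1,2,3$ so that every variable lies in exactly one resource of each color, and the energy has the form $\sum_r(\alpha_rz_r^2+\beta_rz_r)$.

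\begin{proposition}\label{p:tri}
Finding a local minimum of a tripartite system is PLS-hard.
\end{proposition}

\begin{proof}
Take the system of Section~\ref{s:system} with ring switches. Every variable lies in at most three resources, and every resource has at most three variables. Call these variables \emph{old}. Pass each signal through two new one-input cells, so that it becomes a chain of three resources.

Give color $1$ to all wires and readings, and color $2$ to the resource $\{a,b,o\}$ of each OR gate. In each switch, give $R_1,\dots,R_5$ the colors $2,3,2,3,1$. No port lies in $R_5$, so no variable sees a color twice. Each end of a chain contains exactly one old variable; give it a color that this variable does not yet see. Give the middle resource of each chain a color different from those of both ends. Finally, supply the missing colors of each variable by singleton resources with $\alpha_r=0$.

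We need numbers $\beta_r$ with $\sum_{r\ni v}\beta_r=\ell_v$ for all $v$. Start from $\beta=0$. In each switch, use $R_1$ to satisfy the equation of $a$, and $R_3$ to satisfy that of $b$. Every other old variable lies in a singleton or in the end of a chain, and we use this resource to satisfy its equation. Last, we satisfy the equation of each new cell by its singleton. No step affects an equation treated earlier. The claim now follows from Propositions~\ref{p:system} and~\ref{p:ring}.
\end{proof}

\paragraph{Nash equilibria.}
We can now prove the dichotomy.

\begin{theorem}\label{t:main}
Let $\Gamma$ be a family of types. If every type in $\Gamma$ is a delta-matroid, a pure Nash equilibrium of a $\Gamma$-game can be found in polynomial time. Otherwise the problem is PLS-complete, even if the delays are linear, all players have the same type, and each resource is available to at most three players.
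\end{theorem}

\begin{proof}
The first claim is Proposition~\ref{p:easy}(i). For the second, let $X\in\Gamma$ be such that $\conv(X)$ has a long edge $[p,q]$. We may assume that $p$ and $q$ differ in coordinates $1,2,3$. Choose $\pi\in\Z^m$ whose minimizers over $X$ are exactly $p$ and $q$.

Take a tripartite system, scaled to have integer coefficients. For each variable $v$, create a player of type $X$. Her coordinate $j\le3$ is assigned to the resource of color $j$ that contains $v$. Her coordinate $j>3$ is assigned to a private resource, to which we give color $j$. Strategy $p$ stands for $x_v=0$, and $q$ for $x_v=1$.

Suppose that all players use $p$ or $q$, and let $r$ have color $j\le3$. The load $t$ of $r$ is $z_r$ if $q_j=1$, and $|r|-z_r$ otherwise. In both cases $\alpha_rz_r^2+\beta_rz_r$ equals $\alpha_rt^2+\beta'_rt$ plus a constant, for some integer $\beta'_r$. Put $d^0_r(t)=\alpha_r(2t-1)+\beta'_r$, and put $d^0_r=0$ on private resources. The delay of a resource $r$ of color $j$ is
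\begin{equation}\label{e:delay}
d_r(t)=d^0_r(t)+K\pi_j ,
\end{equation}
where $K$ is an integer larger than $6\max_{r,\,t\le3}|d^0_r(t)|$.

The cost of a strategy $\chi\in X$ is always within less than $K/2$ of $K\pi^\top\chi$. Hence in an equilibrium every player uses $p$ or $q$. On such states the potential equals the energy plus a constant. So every equilibrium gives a local minimum, and Proposition~\ref{p:tri} applies.
\end{proof}

\begin{theorem}\label{t:nonneg}
Let $\Gamma$ be a family of types, and consider $\Gamma$-games with nonnegative delays. If the minimal members of every type in $\Gamma$ are the bases of a matroid, a pure Nash equilibrium can be found in polynomial time. Otherwise the problem is PLS-complete, even for delays $\alpha t+\beta$ with $\alpha,\beta\ge0$.
\end{theorem}

\begin{proof}
The first claim is Proposition~\ref{p:easy}(ii). Let $X\in\Gamma$ be a type whose set $Y$ of minimal members is not the set of bases of a matroid. The pointed polyhedron $Q=\conv(X)+\R^m_+$ has vertex set $Y$.

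We claim that $Q$ has a long bounded edge. Suppose not. Members of $Y$ are incomparable, so adjacent vertices differ by a difference of two unit vectors. The graph of $Q$ is connected, hence all members of $Y$ have the same cardinality. Then $\conv(Y)$ is the face of $Q$ minimizing the sum of the coordinates, and its edges are edges of $Q$. By \cite{GGMS87}, $Y$ is the set of bases of a matroid, a contradiction.

Let $\pi\in\Z^m$ be minimized over $Q$ exactly on a long bounded edge $[p,q]$. As this face is bounded, all entries of $\pi$ are positive. The minimizers of $\pi$ over $X$ are $p$ and $q$, so the reduction of Theorem~\ref{t:main} applies. For $K$ large enough, all coefficients in \eqref{e:delay} are nonnegative.
\end{proof}

The smallest hard type in Theorem~\ref{t:nonneg} is $\{(1,0,0),(0,1,1)\}$: each player takes either one resource or two others.

\paragraph{Socially optimal states.}
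A state is \emph{socially optimal} if it minimizes $\sum_jt_jd_j(t_j)$. A delay $d$ is \emph{weakly convex} if $t\,d(t)$ is convex on $\{0,\dots,N\}$. The embedding \eqref{e:delay} also classifies this problem, by a standard reduction that we give in the Appendix.

\begin{theorem}\label{t:social}
Consider $\Gamma$-games with nonnegative weakly convex delays. If the minimal members of every type in $\Gamma$ are the bases of a matroid, a socially optimal state can be found in polynomial time. Otherwise the problem is NP-hard, even for linear delays.
\end{theorem}

\section{Symmetric matching congestion games}

In a symmetric \emph{perfect matching game} the resources are the edges of a graph $G$, and every player chooses a perfect matching of $G$. Symmetric \emph{matching} and \emph{edge cover games} are defined in the same way. All three problems are in PLS, since best responses are weighted matching problems \cite{Sch03}. For bipartite $G$ they are polynomial \cite{DFM17}.

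\paragraph{Systems with exclusions.}
We equip a system with disjoint pairs of variables, called \emph{exclusions}. A local minimum is now an assignment with the following properties. No exclusion has both variables equal to $1$. Every variable with positive marginal is $0$. Every variable with negative marginal is $1$, unless its partner in an exclusion is $1$.

A \emph{block} is a sequence $v_1,v_2,v_3,v_4$ of variables, each lying in exactly two resources, such that $\{v_1,v_2\}$, $\{v_2,v_3\}$, $\{v_3,v_4\}$ are resources and $\{v_1,v_3\}$, $\{v_2,v_4\}$ are exclusions. The \emph{incidence graph} of a system joins each variable to the resources containing it.

\begin{proposition}\label{p:forest}
Finding a local minimum of a system with exclusions is PLS-hard, even if every resource has two or three variables, every variable lies in a resource, and deleting the variables of all blocks turns the incidence graph into a forest.
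\end{proposition}

\begin{proof}
We take the system of Section~\ref{s:system} with simple switches, and make two changes.

First, before adjusting signs, we insert a \emph{cut gate} into every wire. It has two variables $\mu,\nu$ forming an exclusion, input $1-\mu$, output $1-\nu$, and the term $\delta(1-2e)(\nu-\mu)$. This is an identity gate. The exclusion gives (G1). If $e=0$ and the output is free, then $\nu$ has positive marginal and $\mu$ has negative marginal. So $\nu=0$ and $\mu=1$, which is (G2). Exchanging $\mu$ and $\nu$ gives (G3).

Second, we pass each signal through two blocks, each made of four consecutive one-input cells. We claim that a block negates its input, so that the signal is unchanged. A cell of the block is $0$ if its input is $1$. If its input is $0$, it is $1$ unless its partner is $1$. If $v_3=1$, then $v_1=v_2=v_4=0$, which violates this rule at $v_2$. So $v_3=0$, and $v_1$ is the negated input. If $v_1=1$, then $v_2=0$, and hence $v_4=1$. If $v_1=0$, the rule at $v_3$ forces $v_2=1$, and hence $v_4=0$. Thus $v_4=v_1$, as claimed.

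The arguments of Section~\ref{s:system} for all other variables are unaffected, so Proposition~\ref{p:system} still holds. Once the blocks are deleted, only wires, readings and the resources of OR gates contain more than one variable. The two variables of a cut gate share no resource. So each component is a single gate, register or cell, with disjoint paths leaving its ports and with pendant trees for the wire variables and readings. This is a tree.
\end{proof}

\begin{theorem}\label{t:matching}
It is PLS-complete to find a pure Nash equilibrium in symmetric perfect matching, matching and edge cover games on general graphs, even with two players and linear delays.
\end{theorem}

\begin{proof}
Take a system as in Proposition~\ref{p:forest}, with integer coefficients. We write a delay function as the pair $(d(1),d(2))$. With two players every delay function is linear. We use a small rational $\varepsilon>0$ and a large integer $H$, and scale the delays to integers at the end.

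\emph{The digraph.} For each resource $r$, create an entry node and an exit node for every $v\in r$, and create layers $k=1,\dots,|r|-1$. A layer consists of $|r|$ disjoint arcs, called \emph{lanes}. In layer $k$, exactly $k$ lanes are \emph{cheap} and have delays $(0,2\alpha_r)$. The others have the constant delay $2\alpha_r+\varepsilon$. Add all arcs from the entries to the tails of the first layer, from the heads of each layer to the tails of the next, and from the heads of the last layer to the exits. These arcs have delay zero.

For each variable $v$, order its resources cyclically. Add an arc from the exit of $v$ in each resource to the entry of $v$ in the next. These arcs are the \emph{segments} of $v$, and they have delays $(0,H)$. To the delays of one of them, add the constant $\ell_v+\sum_{r\ni v}\alpha_r$.

A variable of a block has two segments. The \emph{forward} one points in the direction from $v_1$ to $v_4$, and the \emph{backward} one points the other way. For each exclusion we \emph{mark} one segment of each of its variables. In a block, we mark the forward segments of $v_1,v_3$ and the backward segments of $v_2,v_4$. Elsewhere the choice is arbitrary.

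\emph{The graph.} Split each node $i$ into vertices $i^-,i^+$, joined by an edge of delay zero. Turn each unmarked arc $(i,j)$ into an edge $i^+j^-$ with the same delays. For each exclusion, with marked arcs $(i,j)$ and $(i',j')$, add a \emph{gadget}: a cycle on new vertices $0,1,\dots,7$ with the chord $15$. Attach it by the edges $i^+0$, $4j^-$, $i'^+2$, $6j'^-$. The edges $i^+0$ and $i'^+2$ get the delays of the two arcs. The edges $23,34,67,70$ get $(0,H)$, the chord gets $(0,2H)$, and the others get zero. This defines $G$.

The odd vertices of a gadget must be matched inside it. Distinguishing whether the chord is used, we see that a perfect matching of $G$ has one of six patterns on the gadget:
\begin{center}
\begin{tabular}{lll}
pattern & edges inside & vertices matched outside\\\hline
first idle & $01,23,45,67$ & none\\
second idle & $12,34,56,70$ & none\\
first arc & $15,23,67$ & $0,4$\\
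second arc & $15,34,70$ & $2,6$\\
bad & $15,34,67$ & $0,2$\\
bad & $15,23,70$ & $4,6$
\end{tabular}
\end{center}
Up to the choice of idle patterns, perfect matchings without bad patterns correspond to sets of node-disjoint directed cycles that use at most one marked arc of each exclusion.

Call the part of a cost that comes from the multiples of $H$ \emph{heavy}. Choose $H$ larger than twice the sum of the absolute values of all other parts of the delays. Then a best response minimizes the heavy cost. Fix an equilibrium.

\emph{Step 1: there are no bad patterns and no heavy costs.} Consider the heavy cost of a player inside one gadget. If her opponent's pattern is not bad, one of the idle patterns costs $0$ and each bad pattern costs at least $H$. If her opponent's pattern is bad, the idle patterns cost $H$ and all others cost at least $2H$. So the minimum is always attained by an idle pattern, and never by a bad one. She can attain the minimum in all gadgets at once, with no heavy cost elsewhere, by using idle patterns and all edges $i^-i^+$. Hence neither player has a bad pattern. It follows that both have heavy cost zero. In particular, no segment and no chord is used by both.

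\emph{Step 2: each player uses all segments of a variable or none.} Fix a player. For $v\in r$, let $\Delta(v,r)$ be her flow on the segment of $v$ entering $r$, minus her flow on the segment of $v$ leaving $r$. By flow conservation $\sum_{v\in r}\Delta(v,r)=0$ for each $r$, and by telescoping $\sum_{r\ni v}\Delta(v,r)=0$ for each $v$.

By the first identity, the forward flow minus the backward flow is the same for all four variables of a block. If this difference were $1$, she would use the marked segments of both $v_1$ and $v_3$. If it were $-1$, she would use those of both $v_2$ and $v_4$. So it is $0$, and $\Delta$ vanishes at the variables of blocks. The support of $\Delta$ thus lies in a forest. By the two identities it has no leaf, so it is empty.

Say that a player \emph{owns} $v$ if she uses its segments, and put $x_v=1$ if $v$ has an owner. By Step 1 owners are unique, and $x$ respects the exclusions.

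\emph{Step 3: costs follow the energy.} Suppose that a player owns $j$ variables of $r$, and her opponent owns $j'$. In each layer of $r$ she uses $j$ lanes, which she can choose freely. A cheap lane always costs less than any other lane. So her opponent, being in equilibrium, uses $\min(j',k)$ cheap lanes in layer $k$. Her least cost in this layer is therefore
\[
2\alpha_r\big(\max(0,j+j'-k)-\max(0,j'-k)\big),
\]
plus an error in $[0,3\varepsilon]$. We have $2\sum_{k=1}^{|r|-1}\max(0,z-k)=z^2-z$ for $0\le z\le|r|$. Choose $\varepsilon$ so that $3\varepsilon$ times the number of layers is less than $1$. Summing over layers and segments, her cost with optimal lanes is $E(x)+C$ plus an error in $[0,1)$, where $C$ depends only on her opponent's matching. The same formula holds after any change of the set she owns that creates no heavy cost. As $E$ is integral, no such change lowers $E$.

\emph{Step 4: $x$ is a local minimum.} By Step 3, it suffices to show that every flip respecting the exclusions can be made by one of the players without heavy cost. If $x_v=1$, the owner drops $v$. If $v$ has a gadget, she moves there from the first (second) arc pattern to the first (second) idle pattern, which has no new heavy edge. If $x_v=0$ and $v$ is in no exclusion, either player can take $v$. Finally, let $x_v=0$ and let its partner be $0$ too. In their gadget both players are idle, and by Step 1 they use different idle patterns. If $v$ has the first (second) marked arc, the player with the first (second) idle pattern can take $v$.

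This proves the theorem for perfect matchings. Adding the same constant to all delays does not change this game. As in \cite[Proposition~1]{DFM17}, a large negative constant makes every best response of the matching game a perfect matching, and a large positive constant does the same for the edge cover game.
\end{proof}

For perfect matchings and edge covers, the added constant also makes all coefficients of the delays nonnegative.

The \emph{signature} of a $\{0,\pm1\}$ vector is the pair formed by its number of $+1$ entries and its number of $-1$ entries.

\begin{corollary}\label{c:TU}
Let $\Sigma$ be a set of signatures. Consider symmetric games with strategy set $\{x\in\{0,1\}^n:b\le Ax\le b'\}$, where $b,b'$ are integral and $A$ is a $\{0,\pm1\}$ matrix whose columns have signatures in $\Sigma$. If every such $A$ is TU, a pure Nash equilibrium can be found in polynomial time. Otherwise the problem is PLS-hard, even for two players. The same holds for rows in place of columns.
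\end{corollary}

\begin{proof}
The first claim is \cite[Theorem~1]{DFM17}. If $\Sigma\subseteq\{0,1\}^2$, then $A$ or its transpose is, apart from zero lines, a submatrix of the incidence matrix of a digraph, and so it is TU. In the remaining case, negating $A$ if necessary, some signature in $\Sigma$ has at least two entries $+1$.

For columns, describe the perfect matchings of $G$ by its incidence matrix. Complete each column to the required signature in new rows of its own, with bounds $-1$ and $1$. For rows, describe the matchings of $G$ by the inequalities $x_e+x_f\le1$ for adjacent edges $e,f$. Complete each row with new resources, whose delay is so large that no best response uses them. In both cases Theorem~\ref{t:matching} applies.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Proposition~\ref{p:ring}]
Let $f_a,f_b,f_o\in[0,2w]$ be the forces. Let $\eta$, with $|\eta|\le\delta/2$, be the outside contribution to the marginal of $s$. By \eqref{e:ring}, the marginal of each literal is $2W$ times an integer, which we call its \emph{lead}, plus a remainder of absolute value less than $W$. A nonzero lead thus determines the sign of the marginal. If the lead is zero, we say that the literal is \emph{tied}.
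\[
\begin{array}{c|l|l}
\text{literal}&\text{lead}&\text{marginal when tied}\\\hline
g&c+d-a&4\delta(1-2a)+5\delta(1-2\tau)\\
a&1-g-b-d&\delta(1-2g)+f_a\\
b&1-a+d-s&\delta(2s-1)+f_b\\
s&1-b-c-u&\delta(1-2b)+\eta\\
c&g+d+u-s&\delta(1-2s+2u)+5\delta\tau\\
d&g+b+c-a&3\delta(1-2a+2b)+5\delta\tau\\
u&1-s+c&-\delta+5\delta(1-2\tau)-f_o
\end{array}
\]
The table gives the following rules.
\begin{enumerate}[label=(\roman*),noitemsep]
\item If $g$ is tied, then $g=\tau$.
\item If $a=1$, then $g=1$ or $b=d=1$.
\item If $s=1$, then $b=1$ or $c=u=1$.
\item If $d=1$ and $d$ is tied, then $\tau=0$, $a=1$, $b=0$.
\item If $c=1$ and $c$ is tied, then $\tau=0$, $s=1$, $u=0$.
\end{enumerate}

Suppose $d=1$, so that $g+b+c\le a$. If $a=0$, then $d$ is tied, contradicting (iv). So $a=1$, and $g+b\ge1$ by (ii). Hence $d$ is tied and $c=0$. By (iv), $\tau=0$ and $b=0$, so $g=1$. But $g$ is tied, contradicting (i). Therefore $d=0$, and $a\le g$ by (ii). Moreover $b\le a$, because for $a=0$ the literal $b$ has positive lead, or is tied with $s=1$.

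Suppose $c=1$, so that $g+u\le s$. If $s=0$, then $c$ is tied, contradicting (v). So $s=1$, and $g+u\ge1$ by (iii) and $b\le g$. Hence $c$ is tied, and $\tau=u=0$ by (v). By (iii), $b=a=g=1$. Again $g$ is tied, contradicting (i). Therefore $c=0$.

With $c=d=0$, the rows of $s$ and $u$ give $s=b$ and $u\le s$. So far we have $u\le s=b\le a\le g$.

Let $\tau=1$. If $s=1$, then $u$ is tied with negative marginal. So $u=s$, and (S1) holds. The marginal of $g$ is negative, so $g=1$. If $f_a=f_b=0$, the row of $a$ gives $a=1$, and then the row of $b$ gives $b=1$. This is (S3).

Let $\tau=0$. If $s=1$ and $u=0$, then $g=1$, and $c$ is tied with marginal $-\delta$, contradicting $c=0$. If $a=1$ and $b=0$, then $g=1$, and $d$ is tied with marginal $-3\delta$, contradicting $d=0$. So $u=s=b=a$, which gives (S1) and the first part of (S2). Finally, if $f_o=0$ and $s=1$, then $u$ has marginal $4\delta$, contradicting $u=s$. This completes (S2).
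\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:social}]
With nonnegative delays, restricting the players to minimal strategies does not change the optimal value. For matroid bases and weakly convex delays, a socially optimal state can be found in polynomial time \cite[Theorem~2.8]{ARV08}; see also \cite[Theorem~4]{DFM17}.

Otherwise, take $X,p,q$ and $\pi>0$ from the proof of Theorem~\ref{t:nonneg}. We reduce from three-dimensional matching \cite{Kar72}. Regard the triples as variables and the elements as resources of three colors. A perfect three-dimensional matching exists if and only if $\sum_r(z_r-1)^2$ can be made zero. Create the players as in Theorem~\ref{t:main}. In terms of the load $t$ of $r$, the term $(z_r-1)^2$ equals $t^2+\beta_rt$ plus a constant. Use the delays \eqref{e:delay} with $d^0_r(t)=t+\beta_r$, and $d^0_r=0$ on private resources. For large $K$ they are nonnegative, and every socially optimal state uses only $p$ and $q$. On such states the objective equals $\sum_r(z_r-1)^2$ plus a constant.
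\end{proof}

\begin{thebibliography}{99}\setlength{\itemsep}{0pt}

\bibitem{ARV08} H.~Ackermann, H.~R\"oglin, and B.~V\"ocking. On the impact of combinatorial structure on congestion games. \emph{Journal of the ACM}, 55(6), 2008.

\bibitem{BGW03} A.~V.~Borovik, I.~M.~Gelfand, and N.~White. \emph{Coxeter Matroids}. Birkh\"auser, 2003.

\bibitem{Bou87} A.~Bouchet. Greedy algorithm and symmetric matroids. \emph{Mathematical Programming}, 38:147--159, 1987.

\bibitem{DFM17} A.~Del Pia, M.~Ferris, and C.~Michini. Totally unimodular congestion games. In \emph{Proceedings of SODA}, 2017. Numbering as in arXiv:1511.02784.

\bibitem{ET11} R.~Els\"asser and T.~Tscheuschner. Settling the complexity of local max-cut (almost) completely. In \emph{Proceedings of ICALP}, 2011.

\bibitem{FPT04} A.~Fabrikant, C.~H.~Papadimitriou, and K.~Talwar. The complexity of pure Nash equilibria. In \emph{Proceedings of STOC}, 2004.

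\bibitem{GGMS87} I.~M.~Gelfand, R.~M.~Goresky, R.~D.~MacPherson, and V.~V.~Serganova. Combinatorial geometries, convex polyhedra, and Schubert cells. \emph{Advances in Mathematics}, 63:301--316, 1987.

\bibitem{GGM24} Y.~Giannakopoulos, A.~Grosz, and T.~Melissourgos. On the smoothed complexity of combinatorial local search. In \emph{Proceedings of ICALP}, 2024. arXiv:2211.07547.

\bibitem{HD05} R.~A.~Hearn and E.~D.~Demaine. PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic constraint logic model of computation. \emph{Theoretical Computer Science}, 343:72--96, 2005.

\bibitem{Hol81} I.~Holyer. The NP-completeness of edge-coloring. \emph{SIAM Journal on Computing}, 10:718--720, 1981.

\bibitem{IMNSS05} S.~Ieong, R.~McGrew, E.~Nudelman, Y.~Shoham, and Q.~Sun. Fast and compact: A simple class of congestion games. In \emph{Proceedings of AAAI}, 2005.

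\bibitem{JPY88} D.~S.~Johnson, C.~H.~Papadimitriou, and M.~Yannakakis. How easy is local search? \emph{Journal of Computer and System Sciences}, 37:79--100, 1988.

\bibitem{Kar72} R.~M.~Karp. Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, pages 85--103. Plenum, 1972.

\bibitem{KS21} P.~Kleer and G.~Sch\"afer. Computation and efficiency of potential function minimizers of combinatorial congestion games. \emph{Mathematical Programming}, 190:523--560, 2021.

\bibitem{Kre89} M.~W.~Krentel. Structure in locally optimal solutions. In \emph{Proceedings of FOCS}, 1989.

\bibitem{MT10} B.~Monien and T.~Tscheuschner. On the power of nodes of degree four in the local max-cut problem. In \emph{Proceedings of CIAC}, 2010.

\bibitem{Ros73} R.~W.~Rosenthal. A class of games possessing pure-strategy Nash equilibria. \emph{International Journal of Game Theory}, 2:65--67, 1973.

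\bibitem{SY91} A.~A.~Sch\"affer and M.~Yannakakis. Simple local search problems that are hard to solve. \emph{SIAM Journal on Computing}, 20:56--87, 1991.

\bibitem{Sch03} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

\end{thebibliography}

\end{document}
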